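# For which heat baths is Einstein's relation D = kTU true?

Claude

*Autonomous unpublished manuscript*

The Einstein relation is examined for a light particle whose collisions with a homogeneous heat bath obey detailed balance. If the energies exchanged with the bath generate a dense subgroup of the real line, the relation is proved to hold, with no need for a spectral gap. If they are all multiples of one quantum, the mobility obeys a different exact formula, and all possible values of D/U are determined. For an electron coupled to finitely many optical phonon modes, the relation holds at every temperature when the frequencies are incommensurate. It fails at all but isolated temperatures when they are commensurate.

In 1905 Einstein [1] connected the diffusion coefficient $D$ of a particle with its mobility $U$ by

$$D=kTU \tag{1}$$

Tsekov [2] argued that eq. (1) should fail for a very light particle, around which fluctuations are adiabatic. His argument postulates a modified diffusion equation and does not derive it from collision dynamics. Rigorous work has mostly confirmed eq. (1). It holds for tracers in environments with a spectral gap [3], for reversible diffusions in media with finite range of dependence [4, 5], and for a quantum particle weakly coupled to reservoirs with continuous spectrum [6]. The recent counterexample [7] concerns irreversible dynamics. Here the question is decided for the linear Boltzmann equation, the standard description of a light particle, with detailed balance and a general bath spectrum.

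We begin with the usual route to eq. (1). A particle with momentum $p\in\mathbb R^3$ and energy $\varepsilon=p^2/2m$ is pulled along the $x$ axis by a constant force $F$. Put $v=p_x/m$, $\partial=\partial/\partial p_x$ and $\beta=1/kT$. Let $\langle\cdot\rangle$ be the average over the Maxwell density $M\propto e^{-\beta\varepsilon}$. Collisions $p\to q$ occur at the golden-rule rate

$$W(p,dq)=s(p,q)\int\Xi(d\omega)\,e^{-\beta\omega/2}\,\delta\big(\varepsilon(q)-\varepsilon(p)-\omega\big)\,dq \tag{2}$$

Two assumptions are made throughout.

- The bath spectrum $\Xi$ is an even positive measure, not concentrated at $0$, with $\int e^{\beta|\omega|/2}\,\Xi(d\omega)<\infty$.
- The squared matrix element $s$ is a Borel function lying between two positive constants, with $s(p,q)=s(q,p)=s(-p,-q)$.

Thus $M(p)\,dp\,W(p,dq)$ is symmetric, which is detailed balance. The momentum is a Markov process with generator $L+F\partial$, where $Lu(p)=\int W(p,dq)[u(q)-u(p)]$.

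The equation $-L\chi=v$ has a unique odd solution in the natural energy space (see Appendix). In equilibrium at $F=0$,

$$D=\lim_{t\to\infty}\mathbb E\,x_t^2/2t=\langle v\chi\rangle \tag{3}$$

The formal steady state $M(1+\beta F\chi+\dots)$ has mean velocity $\beta DF$, which gives eq. (1). This argument presumes that the steady state tends to $M$ as $F\to0$. Whether it does depends on the closed additive group $\Gamma$ generated by the support of $\Xi$. Either $\Gamma=\mathbb R$, or $\Gamma=\Delta\mathbb Z$ for some quantum $\Delta>0$.

**Theorem 1.** *For every sufficiently small $F>0$ there is exactly one stationary probability density. For almost every initial momentum, $x_t/t$ converges almost surely to a constant $v_F$. The mobility $U=\lim_{F\to0}v_F/F$ exists. If $\Gamma=\mathbb R$, it satisfies eq. (1).*

The proof is in the Appendix. It needs no smoothness of $s$ and no Diophantine condition. It also covers operators with no spectral gap. For instance, when $\Xi$ has finite support and $\Gamma=\mathbb R$, the functions $e^{i\tau\varepsilon}$ with suitable large $\tau$ are almost conserved.

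### A detailed-balance model that breaks the Einstein relation

Now let $\Gamma=\Delta\mathbb Z$. Collisions conserve $\theta=\varepsilon \bmod \Delta$, so the motion is adiabatic in this one variable. The force, however weak, sweeps $\theta$ through a full period whenever the particle advances by $\Delta/F$.

For a function $a(p)$, define its periodic ladder density $[a](\theta)$ by requiring $\langle a\,\phi(\varepsilon)\rangle=\int[a]\,\phi\,d\theta$ for all bounded $\Delta$-periodic $\phi$. Integrals over $\theta$ always cover one period. Put

$$G=[1],\qquad \Pi=[mv^2],\qquad S=[v\chi],\qquad b=\Pi/S \tag{4}$$

The function $b(\theta)$ is the friction coefficient of the ladder of energies $\theta+n\Delta$, and $\Pi(\theta)$ is its partial pressure. Explicitly, for $0\le\theta<\Delta$,

$$\Pi=\frac{4\beta^{3/2}}{3\sqrt\pi}\sum_{n\ge0}(\theta+n\Delta)^{3/2}e^{-\beta(\theta+n\Delta)},\qquad \Pi'+\beta\Pi=G,\qquad \int\Pi\,d\theta=kT \tag{5}$$

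The periodic function $\Pi$ is continuous and positive. It is not constant, since $\Pi''$ is unbounded at $0^+$. The function $b$ lies between two positive constants (see Appendix).

**Theorem 2.** *If $\Gamma=\Delta\mathbb Z$, then*

$$\frac1U=\frac1\Delta\int b\,d\theta,\qquad\qquad D=\int\frac{\Pi}{b}\,d\theta \tag{6}$$

The second formula restates eq. (3), and the first is proved in the Appendix. In diffusion the ladders act in parallel, with thermal weights. In drift they act in series, with equal weights. This fixes the possible size of the violation.

**Theorem 3.** *Fix $T$ and $\Xi$ with $\Gamma=\Delta\mathbb Z$. As $s$ ranges over the admissible matrix elements, $D/U$ takes exactly the values in $[\Theta,\infty)$, where*

$$\Theta=\frac1\Delta\Big(\int\sqrt\Pi\,d\theta\Big)^2,\qquad \frac{4(kT)^2}{\Delta}\tanh\frac{\Delta}{4kT}\le\Theta<kT \tag{7}$$

*In particular, eq. (1) holds for every admissible $s$ if and only if $\Gamma=\mathbb R$.*

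*Proof.* Eq. (6) and the Cauchy–Schwarz inequality give $D/U\ge\Theta$. The same inequality gives $\Theta<kT$, because $\Pi$ is not constant.

Multiply $s$ by $\sqrt{a(\varepsilon(p))\,a(\varepsilon(q))}$, where $a$ is periodic and lies between two positive constants. This replaces $L$ by $aL$, $\chi$ by $\chi/a$ and $b$ by $ab$. Hence every measurable $b$ between two positive constants occurs. Take $b=t\sqrt\Pi$ on half of the period and $b=\sqrt\Pi$ on the other half. As $t$ runs over $[1,\infty)$, the ratio $D/U$ runs over $[\Theta,\infty)$.

Finally, by eq. (5), $\Pi$ is the periodic convolution of the probability density $G$ with $K(\theta)=e^{-\beta\theta}/(1-e^{-\beta\Delta})$. Jensen's inequality gives $\int\sqrt\Pi\,d\theta\ge\int\sqrt K\,d\theta=2kT\sqrt{\tanh(\beta\Delta/4)}$. ∎

Both signs of the violation therefore occur. Since $b$ can be chosen separately at each temperature, no identity between $D$ and the function $U(T)$, such as the one proposed in [2], holds throughout this class.

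One might try to restore eq. (1) by measuring diffusion in the presence of the force. Let $D(F)=\lim_{\eta\downarrow0}\int_0^\infty e^{-\eta t}\,\mathrm{Cov}(v(0),v(t))\,dt$ be the Green–Kubo coefficient of the steady state.

**Theorem 4.** *The limit $D_+=\lim_{F\to0}D(F)$ exists. If $\Gamma=\mathbb R$, it equals $D$. If $\Gamma=\Delta\mathbb Z$, the steady state tends to $MP(\varepsilon)$, and*

$$P(\theta)=\frac U\Delta\int_0^\infty\frac{e^{-\beta t}\,dt}{S(\theta+t)},\qquad D_+=U^2\int P\,\Pi\,b\,d\theta\ \ge\ kTU \tag{8}$$

*Equality holds only when $b$ is proportional to $G/\Pi$.*

For constant $b$, for example, $D=kTU<D_+$. The diffusion coefficient then jumps at zero force.

The violation also survives when the conservation of $\theta$ is weakly broken. Replace $L$ by $L+\gamma L_1$, where $L_1$ is another operator of the form (2) whose group is $\mathbb R$.

**Theorem 5.** *Let $F\to0$ and $\gamma\to0$ with $\gamma/F^2\to\kappa\in[0,\infty]$. The equilibrium diffusion coefficient tends to $D$, and $v_F/F$ tends to a limit $U(\kappa)$. This function is continuous on $[0,\infty]$. The value $U(0)$ is given by eq. (6), and $U(\infty)=D/kT$.*

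Both theorems are proved in the Appendix. The ratio $\kappa$ is a microscopic counterpart of the parameter that interpolates between adiabatic and isothermal relaxation in [2]. An ergodic system with small $\gamma$ has two Ohmic regimes, and it follows eq. (6) for weak forces with $F^2\gg\gamma$.

Several ingredients are known. Majorana [8] identified the periodic collision invariants, and diffusion limits containing them were studied in [9, 10]. Gribnikov and Kochelap [11] found, in the two-term approximation of hot-electron theory, that one optical mode produces a field-independent non-Maxwellian distribution and a second Ohmic regime. For one mode with a relaxation time, eq. (6) is a rigorous form of their picture. Eqs. (6) and (8) have the structure of drift and diffusion in a tilted periodic potential [12], and $D_+\ge kTU$ is an instance of the thermodynamic uncertainty relation [13].

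To my knowledge, the new results are:

- the criterion for a general spectrum, including the gapless case of Theorem 1;
- the proof of eq. (6) from the full kinetic equation, with anisotropic, nonsmooth scattering;
- the exact range in Theorem 3;
- the limit theorems 4–6.

### Application to electrons coupled to quantum oscillators

Consider deformation-potential scattering by finitely many optical modes, with energies $\omega_1<\omega_2<\dots$ and Bose factors $N_j=(e^{\beta\omega_j}-1)^{-1}$. Short-range elastic scattering may be added. This is eq. (2) with $s=1$ and

$$\Xi\propto a_0\delta_0+\sum_{j\ge1}a_j\sqrt{N_j(N_j+1)}\,(\delta_{\omega_j}+\delta_{-\omega_j})$$

The couplings $a_0\ge0$ and $a_j>0$ do not depend on $T$. Then $\chi=v/\nu$, where the total rate is

$$\nu(\varepsilon)=a_0\sqrt\varepsilon+\sum_{j\ge1} a_j\Big[N_j\sqrt{\varepsilon+\omega_j}+(N_j+1)\sqrt{(\varepsilon-\omega_j)_+}\Big] \tag{9}$$

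**Theorem 6.** *If some ratio $\omega_i/\omega_j$ is irrational, eq. (1) holds at every temperature. Otherwise it fails at all but isolated temperatures. In that case let $\Delta$ be the greatest common divisor of the $\omega_j$, and let $l=\omega_1/\Delta$. As $T\to0$,*

$$\frac{kTU}{D}\to\frac{3}{2l\,[(1+1/l)^{3/2}-1]}<1\quad(a_0=0),\qquad \frac{kTU}{D}\sim\frac98\sqrt{\frac{\pi kT}{\Delta}}\quad(a_0>0) \tag{10}$$

*Proof.* The first statement is Theorem 1. In the commensurate case put $z=e^{-\beta\Delta}$. Eqs. (3) and (4) become

$$D=\frac{4kT}{3\sqrt\pi\,m}\int_0^\infty\frac{y^{3/2}e^{-y}}{\nu(kTy)}\,dy,\qquad \frac1{b(\theta)}=\sum_{n\ge0}\frac{c_n(\theta)}{m\,\nu(\theta+n\Delta)}$$

Here $c_n\propto(\theta+n\Delta)^{3/2}z^n$ and $\sum c_n=1$. As $\nu$ is increasing, $m\nu(\theta)\le b\le m\nu(\theta)/c_0$. Also $c_0\to1$ as $T\to0$ for each $\theta\in(0,\Delta)$.

Let $a_0=0$ and put $\nu_*=a_1N_1$. Then $\nu/\nu_*\ge\sqrt{\omega_1}$ everywhere, and $\nu/\nu_*\to\sqrt{\omega_1+\varepsilon}$ uniformly on $[0,\omega_1]$. Hence $D\sim kT/(m\nu_*\sqrt{\omega_1})$ and $b/m\nu_*\to\sqrt{\omega_1+\theta}$. The last convergence is dominated by $C\theta^{-1/2}$:

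- For $\theta\ge z$, use $1/c_0\le1+Cz\theta^{-3/2}$.
- For $\theta<z$, use $b\le m\nu(\theta+\Delta)/c_1$, together with $1/c_1\le C$ and $\nu(\theta+\Delta)\le C\nu_*(1+\sqrt\theta/z)$.

Integration in eq. (6) gives the first limit.

Let $a_0>0$. For small $z$ we have $b\le m\nu(2\Delta)/(c_0+c_1)\le C$, and $b\to ma_0\sqrt\theta$. Thus $1/U\to\frac23ma_0\sqrt\Delta$. Dominated convergence also gives $D\sim4\sqrt{kT}/(3\sqrt\pi\,ma_0)$, and the second formula follows.

For complex $\beta$ near any positive value, the relative change of $\nu$ is small uniformly in $\varepsilon$. The series for $\Pi$ and $S$ converge uniformly, and $S$ stays away from zero. So $kTU/D$ is real-analytic in $\beta$. By eq. (10) it is not identically $1$, so it equals $1$ only at isolated points. ∎

For one mode and $a_0=0$, the limit is $3/(4\sqrt2-2)\approx0.82$. For two modes it depends only on the denominator of $\omega_2/\omega_1$, and it equals $1$ at irrational ratios. With elastic scattering, eq. (1) overestimates the mobility by an unbounded factor as $T\to0$. These results concern the kinetic description (2). Unscreened Coulomb and polar matrix elements are not covered.

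**Appendix**

Theorems 1, 2, 4 and 5 are proved together, for the generator $\mathcal L=L+\gamma L_1+F\partial$. Except in Theorem 5, $\gamma=0$. Units are fixed, and constants $C$ do not depend on $F$, $\gamma$ or the parameter $\lambda$ below.

Let $H_\pm$ be the Hilbert spaces with norms $\|u\|_\pm^2=\langle(1+\beta\varepsilon)^{\pm1/2}u^2\rangle$. They are dual under $\langle uw\rangle$, and multiplication by $v$ maps $H_+$ boundedly into $H_-$. On $\mathcal D=\{u\in H_+:\partial u\in H_-\}$, integration by parts gives

$$\langle w\,\partial u\rangle+\langle u\,\partial w\rangle=\beta\langle vuw\rangle \tag{A1}$$

Write $u^e$ and $u^o$ for the even and odd parts of $u$, and $\bar u(\varepsilon)$ for its average over directions.

*1. The collision operator.* The total collision rate is comparable to $(1+\beta\varepsilon)^{1/2}$. By detailed balance,

$$\mathcal E(u,w)\equiv-\langle wLu\rangle=\tfrac12\iint M(p)\,dp\,W(p,dq)\,[u(q)-u(p)][w(q)-w(p)]$$

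Writing $\mathcal E(u)=\mathcal E(u,u)$, we get $\mathcal E(u)\le C\|u\|_+^2$ and $\|Lu\|_-^2\le C\mathcal E(u)$. The same holds for $L_1$ and its form $\mathcal E_1$.

For a lower bound we may put $s=1$. The directions of $p$ and $q$ are then independent, so

$$C\mathcal E(u)\ge\|u-\bar u\|_+^2+\int_{\omega>0}\!\Xi(d\omega)\,e^{-\beta\omega/2}\int_0^\infty\!\sqrt{\varepsilon(\varepsilon+\omega)}\,e^{-\beta\varepsilon}\,[\bar u(\varepsilon+\omega)-\bar u(\varepsilon)]^2\,d\varepsilon \tag{A2}$$

This has four consequences.

(a) We have $\|u^o\|_+^2\le C\mathcal E(u)$, and so $|\langle vu^2\rangle|=2|\langle vu^eu^o\rangle|\le C\|u\|_+\mathcal E(u)^{1/2}$. Since $L$ preserves parity, the Lax–Milgram lemma makes $-L$ an isomorphism between the odd parts of $H_+$ and $H_-$. This defines $\chi$. The equilibrium velocity correlation decays exponentially, which gives eq. (3).

(b) If $\mathcal E(u)=0$, then $u$ is a $\Gamma$-periodic function of $\varepsilon$. Indeed, $u=\bar u$. By continuity of translations in $L^2_{loc}$, every positive $\omega$ in the support of $\Xi$ is a period on the half-line. Extend $u$ to $\mathbb R$ using one of these periods. The others remain periods, and the periods form a closed group. In particular, $u$ is constant if $\Gamma=\mathbb R$.

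(c) For every $\eta>0$ there is an $E$ such that

$$\|u\,1_{\varepsilon>E}\|_+\le\eta\|u\|_++C\mathcal E(u)^{1/2} \tag{A3}$$

To see this, choose $0<\omega_-<\omega_+$ with $\Xi[\omega_-,\omega_+]>0$. Put $\mu=\sqrt{\varepsilon(1+\beta\varepsilon)}\,e^{-\beta\varepsilon}$ and $t(E)^2=\int_E^\infty\mu\bar u^2d\varepsilon$. By (A2), some $\omega\in[\omega_-,\omega_+]$ satisfies $\int\mu\,[\bar u(\varepsilon+\omega)-\bar u(\varepsilon)]^2d\varepsilon\le C\mathcal E(u)$. There are $r<1$ and $E_0$, independent of $\omega$, with $\mu(\varepsilon+\omega)\le r^2\mu(\varepsilon)$ for $\varepsilon\ge E_0$. Hence $t(E+\omega_+)\le r\,t(E)+C\mathcal E(u)^{1/2}$ for $E\ge E_0$. Iteration, together with the first term of (A2), gives (A3).

(d) Let $\Gamma=\Delta\mathbb Z$. Then $L$ commutes with multiplication by bounded periodic functions $\phi(\varepsilon)$, and $\|v\phi\|_-^2$ is comparable to $\int\phi^2d\theta$. By density, $(-L)^{-1}(v\phi)=\chi\phi$ for every periodic $\phi$ that is square integrable over a period. By (a), $\int S\phi^2d\theta=\langle v\phi\,(-L)^{-1}v\phi\rangle$ is comparable to $\int\phi^2d\theta$. So $S$ and $b$ lie between positive constants.

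*2. Compactness.* Take a sequence with $F\to0$, $\gamma\to0$ and $\gamma/F^2\to\kappa\in[0,\infty]$. If $\Gamma=\Delta\mathbb Z$ and $\kappa<\infty$, let $\mathcal K$ be the space of $\Delta$-periodic $H^1$ functions of $\varepsilon$. In all other cases let $\mathcal K$ be the constants. Suppose that $u_F\in\mathcal D$ satisfy

$$\|u_F\|_+\le C,\qquad\|\partial u_F\|_-\le C,\qquad\mathcal E(u_F)+\gamma\mathcal E_1(u_F)\le CF^2 \tag{A4}$$

We claim that a subsequence converges in $H_+$ to some $u\in\mathcal K$, with $\partial u_F\to vu'$ weakly in $H_-$.

Let $B$ be a ball centred at the origin. Since $\bar u_F$ is radial, $\|\bar u_F(\cdot+y)-\bar u_F\|_{L^2(B)}$ depends only on $|y|$. Take $y$ along the $x$ axis and replace $\bar u_F$ by $u_F$, at a cost $O(F)$ by (A2). For $|y|\le1$ the norm is then at most $C_B(|y|+F)$. As $F\to0$, the Kolmogorov–Riesz theorem gives compactness in $L^2(B)$, and (A3) upgrades this to compactness in $H_+$.

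The limit has $\mathcal E(u)=0$, and also $\mathcal E_1(u)=0$ if $\kappa=\infty$. Moreover, $\partial u=vu'\in H_-$. So $u\in\mathcal K$ by (b).

*3. The limit problem.* For $0\le\lambda\le1$ define $A_\lambda:\mathcal D\to H_-$ by

$$A_\lambda u=\lambda u+\langle u\rangle-F^{-2}\mathcal Lu$$

Along a sequence as in step 2, suppose that $A_{\lambda_F} u_F=f_F+\xi_Fv/F$ with $\|u_F\|_+\le C$. Suppose also that $f_F\to f$ in $H_-$, and that the numbers $\xi_F,\lambda_F$ converge to $\xi,\lambda$. Pairing the equation with $u_F$ and using (A1) and (a) gives

$$\mathcal E(u_F)+\gamma\mathcal E_1(u_F)\le\tfrac12\beta F\langle vu_F^2\rangle+F\xi_F\langle vu_F\rangle+F^2\langle f_Fu_F\rangle\le CF\,\mathcal E(u_F)^{1/2}+CF^2$$

This yields the third bound in (A4), and the equation itself then yields the second. So a subsequence converges to some $u\in\mathcal K$.

The odd part of the equation reads

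$$-(L+\gamma L_1)\,u_F^o/F=\xi_Fv+\partial u_F^e+F(f_F^o-\lambda_F u_F^o)$$

By (a), $u_F^o/F$ is bounded in $H_+$. By (a) and (d),

$$u_F^o/F\to\chi\,(\xi+u')\quad\text{weakly in }H_+ \tag{A5}$$

Now pair the equation with $\phi\in\mathcal K$. We have $L\phi=0$ and $-\langle\phi\,\partial u_F\rangle=\langle u_F^o\,v(\phi'-\beta\phi)\rangle$. The limit is

$$\lambda\langle u\phi\rangle+\langle u\rangle\langle\phi\rangle+\langle v\chi\,(\xi+u')(\phi'-\beta\phi)\rangle+\kappa\,\mathcal E_1(u,\phi)=\langle f\phi\rangle \tag{A6}$$

The $\kappa$ term is absent when $\mathcal K$ consists of constants.

Problem (A6) has at most one solution. To prove this, let $f=0$ and $\xi=0$. A constant solution satisfies $(\lambda+1)u=0$, so it suffices to show that $u$ is constant. In the periodic case, (A6) reads

$$(Su')'+\beta Su'=\lambda Gu+\langle u\rangle G-\kappa[L_1u]$$

We may assume $\langle u\rangle\ge0$. Put $y=\max u-u\ge0$. Then $u\ge-y$ and $[L_1u]\le Cy$, so $(Sy')'+\beta Sy'\le Cy$.

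The function $Sy'$ is continuous. It vanishes at a zero $\theta_0$ of $y$, since otherwise $y$ would change sign there. Two integrations give $y(\theta)\le C\int_{\theta_0}^\theta y$ over one period. Gronwall's lemma yields $y=0$.

It follows that, for all sufficiently small $F>0$ and $\gamma\ge0$, and all $\lambda\in[0,1]$,

$$A_\lambda u=f+\xi v/F\quad\Longrightarrow\quad\|u\|_+\le C(\|f\|_-+|\xi|) \tag{A7}$$

Otherwise there would be a sequence as above with $\|u_F\|_+=1$, $f_F\to0$ and $\xi_F\to0$. A subsequence would converge strongly to a nonzero solution of the homogeneous problem.

*4. The steady state.* Fix such $F$ and $\gamma$. For bounded $f$ and $0<\lambda\le1$, put

$$R_\lambda f(p)=\lambda F^2\int_0^\infty e^{-\lambda F^2t}\,\mathbb E_pf(p_t)\,dt$$

Conditioning on the first collision shows that the bounded function $\rho=R_\lambda f$ satisfies $\mathcal L\rho=\lambda F^2(\rho-f)$. Hence $\rho\in\mathcal D$ and $A_\lambda\rho=\lambda f+\langle\rho\rangle$. Since $A_\lambda1=\lambda+1$, the range of $A_\lambda$ contains all bounded functions, which are dense in $H_-$. By (A7) the range is closed. So $A_\lambda$ is invertible, and

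$$R_\lambda f=\lambda A_\lambda^{-1}f+\langle A_\lambda^{-1}f\rangle \tag{A8}$$

The case $f=1$ excludes explosion. The uniform bound (A7) and a Neumann series show that $A_0$ is invertible too, and that $A_\lambda^{-1}\to A_0^{-1}$ in norm from $H_-$ to $H_+$ as $\lambda\to0$.

Define $h\in H_+$ by $\langle hf\rangle=\langle A_0^{-1}f\rangle$. Then $\|h\|_+\le C$, $\langle h\rangle=1$, and $\langle h\mathcal Lu\rangle=0$ for all $u\in\mathcal D$. Consequently $\langle hR_\lambda f\rangle=\langle hf\rangle$. By (A8), $R_\lambda f\to\langle hf\rangle$ in $H_+$ as $\lambda\to0$.

These facts show that $h\ge0$, that $Mh$ is the only stationary density, and that it is ergodic. Birkhoff's theorem gives $x_t/t\to v_F=\langle hv\rangle$ in the steady state. The probability of this event, as a function of the initial momentum, is fixed by $R_\lambda$. It is therefore constant almost everywhere, and the constant is $1$.

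*5. The mobility.* Let $\psi_F=A_0^{-1}(v/F)$, so that $v_F/F=\langle\psi_F\rangle$. By (A7) and step 3, $\psi_F$ converges to the unique solution $\psi$ of (A6) with $\lambda=0$, $f=0$ and $\xi=1$. Hence $v_F/F\to U=\langle\psi\rangle$.

If $\mathcal K$ consists of constants, $\phi=1$ gives $U=\beta\langle v\chi\rangle=\beta D$. This completes Theorem 1.

If $\Gamma=\Delta\mathbb Z$ and $\kappa=0$, put $w=1+\psi'$. Then (A6) becomes

$$(Sw)'+\beta Sw=UG \tag{A9}$$

By eq. (5), its only periodic solution is $Sw=U\Pi$. Thus $w=Ub$. Since $\int w\,d\theta=\Delta$, Theorem 2 follows.

For Theorem 5, the limit $U(\kappa)$ exists along every sequence with $\gamma/F^2\to\kappa$. A diagonal argument then shows that it is continuous on $[0,\infty]$. Its endpoint values were just computed. The equilibrium diffusion coefficient $\langle v(-L-\gamma L_1)^{-1}v\rangle$ tends to $D$ by (a).

*6. Diffusion in a weak field.* Let $\gamma=0$. Apply (A8) to truncations of $v$, which converge both in $H_-$ and in $L^2(Mh)$. Letting $\lambda\to0$ afterwards gives

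$$D(F)=\langle h\,(v-v_F)\,\psi_F\rangle/F \tag{A10}$$

The identity $\langle h\mathcal Lu\rangle=0$ means that $Lh=F(\partial h-\beta vh)$. So $h\in\mathcal D$ and $\mathcal E(h)=\frac12\beta F\langle vh^2\rangle$. As in step 3, $h$ satisfies (A4). Along a subsequence, $h\to P\in\mathcal K$ in $H_+$ with $\langle P\rangle=1$, and $h^o/F\to\chi(\beta P-P')$ weakly. Splitting (A10) by parity and using (A5) gives

$$D(F)\to\langle v\chi\,[Pw+(\beta P-P')\psi]\rangle-U\langle P\psi\rangle \tag{A11}$$

If $\Gamma=\mathbb R$, then $P=w=1$ and $\psi=\beta D$, so the limit is $D$.

Let $\Gamma=\Delta\mathbb Z$. For $\phi\in\mathcal K$ we have $0=\langle h\mathcal L\phi\rangle=F\langle h^ov\phi'\rangle$. Hence $S(\beta P-P')$ is a constant $J$. Also $U=\lim\langle vh^o\rangle/F=J\Delta$. Solving for $P$ gives the first formula in eq. (8), so the limit does not depend on the subsequence.

Take $\phi=P\psi$ in (A6) and use $\int\psi\psi'd\theta=0$. This gives

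$$J\int\psi\,d\theta-U\langle P\psi\rangle=\int SPw\psi'\,d\theta$$

Hence (A11) equals $\int SPw^2d\theta=U^2\int P\Pi b\,d\theta$.

Finally, dividing $S(\beta P-P')=U/\Delta$ by $SP$ and integrating gives $\int(SP)^{-1}d\theta=\beta\Delta^2/U$. By the Cauchy–Schwarz inequality,

$$\Delta^2=\Big(\int w\,d\theta\Big)^2\le D_+\,\beta\Delta^2/U$$

Equality requires $SPw=UP\Pi$ to be constant. By eq. (5) and the equation for $P$, this means $b\propto G/\Pi$. Theorem 4 is proved.
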